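\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\w}{\omega}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\Cyc}{\operatorname{Cyc}}
\newcommand{\Minv}{\mathfrak M_{\rm inv}}
\newcommand{\ba}{\boldsymbol a}
\newcommand{\bl}{\boldsymbol\lambda}

\begin{document}
\title[Concavity, d-concavity or infinite cyclicity]{Concavity, D-Concavity or Infinite Cyclicity\\ in Nonautonomous Scalar\\ Ordinary Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The number of minimal sets which can bifurcate from the zero solution of a scalar equation $x'=f(\w{\cdot}t,x)$ is determined, for every minimal aperiodic base flow and with no concavity or coercivity assumption. This number is always $1$, $2$, $3$ or $\infty$, and it depends only on the first three Taylor coefficients of $f$. The values $2$ and $3$ occur only if a change of variables makes the equation locally concave or d-concave, up to sign. In the remaining case, arbitrarily small cubic perturbations have infinitely many hyperbolic attractors. So the series of autonomous singularities of finite multiplicity stops at the cusp. In particular, a monic quartic equation may have infinitely many hyperbolic almost periodic solutions, and this happens in generic almost periodic families with three parameters.
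\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
Most of what is known about the bifurcations of a recurrent scalar equation
\begin{equation}\label{eq:main}
x'=f(\w{\cdot}t,x)\,,\qquad \w\in\Omega\,,
\end{equation}
depends on a sign condition. Here $\Omega$ carries a minimal flow, for instance the hull of an almost periodic function, and the minimal sets of the skewproduct flow on $\Omega\times\R$ take the place of the equilibria. If $f$ is strictly concave in $x$, there are at most two of them; see \cite{AO,NO}. If $f_x$ is strictly concave, a property called \emph{d-concavity}, there are at most three; see \cite{Pliss,Tineo,Jager,DNO1}. Starting from this second bound, Due\~nas, N\'u\~nez and Obaya prove in \cite{DNO2} that a coercive d-concave family $x'=f(\w{\cdot}t,x)+\lambda x$ with $f(\w,0)=0$ has one of three global bifurcation diagrams, one of which has no autonomous counterpart. The local results of \cite{LRS,Ras,Pot} also require a nondegenerate term of second or third order.

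For autonomous and periodic equations, these two situations (the fold and the cusp) are the first members of an infinite series. If the displacement map has a zero of order $k$, then at most $k$ periodic solutions bifurcate from it, and every $k$ occurs. For monic periodic polynomials of a fixed degree $n\ge4$ there is no uniform bound on the number of periodic solutions \cite{LN,GG}. Still, each equation has finitely many, and Ilyashenko \cite{Ily} bounds their number in terms of the size of the coefficients. It is natural to ask what remains of this picture when there is no return map. Are concavity and d-concavity the beginning of a hierarchy of nonautonomous bifurcation patterns? And does a polynomial equation have finitely many minimal sets?

This paper answers both questions, for every minimal flow which is not periodic. Assume that
\[
f(\w,x)=a_1(\w)x+a_2(\w)x^2+a_3(\w)x^3+O(x^4)\,,
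\]
and call \emph{cyclicity} the largest number of minimal sets which small perturbations of $f$ can have near $\Omega\times\{0\}$. Theorem~\ref{th:main} computes it. It is $1$ if some Lyapunov exponent of the zero solution is different from $0$. If not, it is $2$ when some change of variables makes the equation strictly concave or convex near $0$. Failing that, it is $3$ when some change of variables makes it strictly d-concave or d-convex near $0$. In all the other cases it is infinite, whatever the terms of order four and higher are. Moreover, in these cases an arbitrarily small change of $a_1,a_2,a_3$ produces a single equation with infinitely many hyperbolic attractors.

Thus the hypotheses of the concave and d-concave theories are necessary as well as sufficient: they describe all the bifurcations of finite cyclicity in which the zero solution splits. There is no nonautonomous swallowtail. The result has three further consequences.
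\begin{itemize}[leftmargin=*]
\item[-] For $n\ge4$, all the monic equations of degree $n$ over a minimal flow have finitely many minimal sets if and only if the flow is periodic. Coercive quintic families $x'=f(\w{\cdot}t,x)+\lambda x$ may have infinitely many bifurcation points, so the finite list of diagrams of \cite{DNO2} has no analogue in the next odd degree.
\item[-] Over an almost periodic aperiodic flow, a generic family with three real parameters contains an equation with infinitely many hyperbolic almost periodic attractors. This is a phenomenon of the type found by Newhouse \cite{New}, here in a scalar equation.
\item[-] Infinitely many attractors also occur with analytic quasiperiodic coefficients for suitable Liouville frequencies, and with $C^s$ coefficients for \emph{every} vector of more than $3s+1$ independent frequencies.
\end{itemize}

Let us indicate the mechanism. If $a_1=0$, and $a_2$ and $a_3$ have continuous primitives $A$ and $B$, then the equation $x'=a_2x^2+a_3x^3+x^4$ can be taken to the form
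\begin{equation}\label{eq:c4}
Y'=(1+AB')\,Y^4+O(Y^5)\,.
\end{equation}
Over an aperiodic flow, a small function may have a large primitive. Hence the mean value of $1+AB'$ does not depend continuously on the equation, and its sign gives no protection against perturbations. The main work consists in showing that every equation which is not concave or d-concave in any coordinates is close to one of this kind, and in turning the lack of continuity into hyperbolic solutions over an arbitrary base.

Some of the ideas have precedents. The use of ratios and cross ratios of solutions in the upper bounds is classical \cite{Pliss,Tineo,Jager}. The creation of periodic solutions by averaging in Abel equations goes back to Lins Neto \cite{LN}. The function which measures the time elapsed since the last visit to a small set is a continuous-time version of one used by Lindenstrauss \cite{Lin}. The closest result in spirit that we know is that of Asaoka, Shinohara and Turaev \cite{AST}. For semigroups of interval maps, they show that the signs of the nonlinearity and of the Schwarzian derivative govern the appearance of arbitrarily degenerate periodic points. There the sequences of maps can be chosen freely, while here the base flow is prescribed and the objects to be created are graphs over all of it.

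The classification applies to the zero solution, and hence to any continuous invariant graph. Bifurcations from more complicated minimal sets are not treated. The paper is organized as follows. Section~\ref{sec:prel} collects the notation and two auxiliary lemmas. Section~\ref{sec:main} states the main theorem and proves the upper bounds. Section~\ref{sec:approx} shows that the failure of concavity and d-concavity can be turned into an exact degeneracy. Section~\ref{sec:creation} constructs the attractors and completes the proof. Section~\ref{sec:cons} contains the three consequences.

\section{Preliminaries}\label{sec:prel}
From now on, $\sigma\colon(t,\w)\mapsto\w{\cdot}t$ is a continuous minimal flow on a compact metric space $\Omega$. Unless otherwise stated, it is \emph{aperiodic}: $\w{\cdot}t\ne\w$ for all $\w\in\Omega$ and $t\ne0$. The only other possibility for a minimal flow is that $\Omega$ is a periodic orbit or a point. Recall that $\Omega$ is connected.

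\subsection{Skewproduct flows and cyclicity}
For $1\le s\le\infty$, $C^{0,s}$ is the space of the functions on $\Omega\times\R$ which are jointly continuous together with their $x$-derivatives up to order $s$. It carries the topology of uniform convergence of all these functions on compact sets. Given $f\in C^{0,1}$, let $u(t,\w,x)$ be the solution of \eqref{eq:main} with value $x$ at $t=0$, and let $\tau_t(\w,x)=(\w{\cdot}t,u(t,\w,x))$. Each minimal set of $\tau$ projects onto $\Omega$, and two different minimal sets are at positive distance. A \emph{copy of the base} is an invariant graph of a continuous map $\beta\colon\Omega\to\R$. The change $x\mapsto x-\beta(\w)$ takes it to $\mathcal M_0=\Omega\times\{0\}$.

Let $4\le s\le\infty$, and let $f\in C^{0,s}$ satisfy $f(\w,0)=0$ for all $\w$. We write
\begin{equation}\label{eq:taylor}
f(\w,x)=a_1(\w)x+a_2(\w)x^2+a_3(\w)x^3+r(\w,x)\,,\qquad \ba=(a_1,a_2,a_3)\,,
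\end{equation}
where the Taylor remainder $r$ satisfies, for some $C>0$,
\begin{equation}\label{eq:rem}
|r(\w,x)|+|x\,r_x(\w,x)|\le Cx^4\qquad\text{if } |x|\le1\,.
\end{equation}
The \emph{cyclicity} $\Cyc(f)$ is the least $k$ with the following property: there are $\delta>0$ and a neighborhood of $f$ in $C^{0,s}$ all of whose elements have at most $k$ minimal sets contained in $\Omega\times[-\delta,\delta]$. If there is no such $k$, then $\Cyc(f)=\infty$. The perturbations are not required to vanish at $x=0$. Over a periodic flow and with $s=\infty$, one has $\Cyc(x^k)=k$ for all $k\ge1$.

\subsection{Time averages}\label{subsec:av}
We denote by $\Minv$ the set of invariant probability measures on $\Omega$, and by $\|\cdot\|$ the norm of $C(\Omega)$. The space $C^1(\Omega)$ consists of the $H\in C(\Omega)$ for which $H'(\w)=(d/dt)H(\w{\cdot}t)|_{t=0}$ exists and is continuous. The space $C_0(\Omega)$ consists of the $b\in C(\Omega)$ with $\int b\,dm=0$ for all $m\in\Minv$. It contains $H'$ for all $H\in C^1(\Omega)$, so $H'$ always has a zero.

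Put $\langle b\rangle_T(\w)=(1/T)\int_0^Tb(\w{\cdot}t)\,dt$. The Krylov--Bogolyubov argument gives two standard facts. If $\int b\,dm>0$ for all $m\in\Minv$, then $\langle b\rangle_T$ is bounded below by a positive constant for all large $T$. If $b\in C_0(\Omega)$, then $\|\langle b\rangle_T\|\to0$ as $T\to\infty$. Since $\langle b\rangle_T-b$ is the derivative of $(1/T)\int_0^T(T-t)\,b(\w{\cdot}t)\,dt$, the derivatives of the elements of $C^1(\Omega)$ are dense in $C_0(\Omega)$.

\subsection{Hyperbolic copies of the base}
A copy of the base given by $\beta$ is \emph{hyperbolic attractive} if there are $C,\gamma>0$ such that $u_x(t,\w,\beta(\w))\le Ce^{-\gamma t}$ for all $\w$ and $t\ge0$. For brevity we call it a \emph{hyperbolic attractor}. It is \emph{hyperbolic repulsive} if this holds after reversing time. A \emph{hyperbolic minimal set} is a copy of the base of one of these two types. If the base flow is almost periodic, the solutions in a copy of the base are almost periodic.

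A \emph{band} is a set $\mathcal B=\{(\w,x)\colon\beta_-(\w)\le x\le\beta_+(\w)\}$, with $\beta_-<\beta_+$ continuous. It is \emph{contracting} if there are $\ell>0$ and $q<1$ such that $\tau_\ell$ maps $\mathcal B$ into its interior and $u_x(\ell,\cdot,\cdot)\le q$ on $\mathcal B$. This property is stable under small perturbations in $C^{0,1}$.

\begin{lemma}\label{lem:band}
A contracting band contains a hyperbolic attractor, which attracts all the orbits starting in the band. Conversely, every hyperbolic attractor lies in the interior of arbitrarily thin contracting bands. In particular, hyperbolic minimal sets persist under small perturbations in $C^{0,1}$.
\end{lemma}
\begin{proof}
The map $\tau_\ell$ acts as a contraction on the complete space of continuous graphs contained in the band. Its fixed graph lies in the interior. For small $|t|$, the image of this graph by $\tau_t$ is again a fixed graph in the band, so the graph is invariant under the flow. The bound on $u_x$ gives hyperbolicity and attraction. For the converse, take $\ell$ with $Ce^{-\gamma\ell}<1/2$ and $\beta_\pm=\beta\pm\delta$ with $\delta$ small.
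\end{proof}

\subsection{Returns to a small set}
Aperiodicity will be used only through part (ii) of the next lemma.

\begin{lemma}\label{lem:returns}
\begin{enumerate}[label=\rm(\roman*),leftmargin=*]
\item If $\varphi\in C(\Omega)$ is nonnegative and not identically zero, there is a positive $H_\varphi\in C^1(\Omega)$ with $H_\varphi'=1-\varphi H_\varphi$. In particular, $\int\varphi H_\varphi\,dm=1$ for all $m\in\Minv$.
\item Given $\w_0\in\Omega$ and $\ell,L>0$, there is a closed neighborhood $V$ of $\w_0$ such that the set $E=V{\cdot}[-\ell,\ell]$ has the following property: for all $\w$, the set $\{t\in[0,L]\colon\w{\cdot}t\in E\}$ has diameter at most $3\ell$. In particular, $m(E)\le3\ell/L$ for all $m\in\Minv$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By minimality, $\int\varphi\,dm>0$ for all $m\in\Minv$. Hence
\[
H_\varphi(\w)=\int_{-\infty}^0\exp\Big(-\int_t^0\varphi(\w{\cdot}s)\,ds\Big)\,dt
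\]
converges uniformly. It solves the stated equation.

(ii) By aperiodicity and compactness, there is a closed neighborhood $V$ of $\w_0$ such that $V\cap V{\cdot}t=\emptyset$ for $\ell\le t\le L+2\ell$. Suppose that $\w{\cdot}(t_i-s_i)\in V$, with $t_i\in[0,L]$ and $|s_i|\le\ell$ for $i=1,2$. Then $|(t_1-s_1)-(t_2-s_2)|<\ell$, and so $|t_1-t_2|<3\ell$. The bound on $m(E)$ follows from invariance and Fubini's theorem.
\end{proof}

\section{The cyclicity of the zero solution}\label{sec:main}
Consider the following conditions on a triple $\ba\in C(\Omega)^3$:
\begin{enumerate}[label=\rm(A\arabic*)]
\item $a_1\notin C_0(\Omega)$;
\item there is $N\in C^1(\Omega)$ such that $N'+a_1N+a_2$ has no zeros;
\item there is $S\in C^1(\Omega)$ such that $S'+2a_1S+a_3$ has no zeros.
\end{enumerate}
Each of them is open. So the set $\mathcal D$ of the triples which satisfy none of them is closed in $C(\Omega)^3$, and it is a Baire space.

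\begin{theorem}\label{th:main}
Let $(\Omega,\sigma)$ be minimal and aperiodic, let $4\le s\le\infty$, and let $f\in C^{0,s}$ be given by \eqref{eq:taylor}.
\begin{enumerate}[label=\rm(\roman*),leftmargin=*]
\item {\rm(Finite cyclicity).} If $\ba\notin\mathcal D$, then $\Cyc(f)$ is the least $k\in\{1,2,3\}$ for which {\rm(A$k$)} holds.
\item {\rm(Infinite cyclicity).} If $\ba\in\mathcal D$, then $\Cyc(f)=\infty$. More precisely, fix the remainder $r$. Then, for all $\ba$ in a residual subset of $\mathcal D$, equation \eqref{eq:main} has a sequence of hyperbolic attractors, given by positive maps which converge uniformly to $0$.
\end{enumerate}
In both cases, the cyclicity is attained by perturbing only $a_1$, $a_2$ and $a_3$.
\end{theorem}

Conditions (A2) and (A3) are concavity and d-concavity written in a form which does not depend on the coordinates. Indeed, the changes of variables $y=x+Nx^2$ and $y=x+Sx^3$ take \eqref{eq:main} to, respectively,
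\[
\begin{split}
y'&=a_1y+(N'+a_1N+a_2)\,y^2+O(y^3)\,,\\
y'&=a_1y+a_2y^2+(S'+2a_1S+a_3)\,y^3+O(y^4)\,.
\end{split}
\]
So, on a thin band, the second or the third derivative of the new right-hand side has a strict sign.

If $a_1=W'$ with $W\in C^1(\Omega)$, then $N'+a_1N+a_2=e^{-W}((e^WN)'+e^Wa_2)$. Hence, by Subsection~\ref{subsec:av}, (A2) says that $\int e^Wa_2\,dm\ne0$ for all $m\in\Minv$. This is the condition which separates the transcritical and pitchfork diagrams for cubic equations in \cite[Section~4.1]{DNO2}. Lemma~\ref{lem:test} below gives an integral test for (A2) and (A3) which does not need a continuous primitive of $a_1$.

We begin the proof with the upper bounds, which hold for a larger class of perturbations.

\begin{proposition}\label{prop:upper}
Assume that {\rm(A$k$)} holds. Then there is $\delta>0$ with the following property. If $g\in C^{0,3}$, and $g-f$ and its $x$-derivatives up to order three are bounded by $\delta$ on $\Omega\times[-\delta,\delta]$, then $x'=g(\w{\cdot}t,x)$ has at most $k$ minimal sets in that band.
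\end{proposition}
\begin{proof}
Suppose that there are $k+1$ minimal sets. For each $\w$ they provide solutions $x_1<\dots<x_{k+1}$, with values in $[-\delta,\delta]$, whose differences are bounded away from $0$. Let $g_{ij}$, $g_{ijl}$ and $g_{1234}$ be the divided differences of $g(\w{\cdot}t,\cdot)$ at the corresponding points. By the mean value theorem, they differ from $a_1$, $a_2$ and $a_3$, evaluated at $\w{\cdot}t$, by quantities which tend uniformly to $0$ with $\delta$. Note that $(\log(x_j-x_i))'=g_{ij}$ for $i<j$.

If $k=1$, take an ergodic measure $m$ with $\int a_1\,dm\ne0$, and a point $\w$ at which the time averages of $a_1$ converge to this integral. For small $\delta$, the averages of $g_{12}$ do not tend to $0$. This is impossible, since $\log(x_2-x_1)$ is bounded.

If $k=2$, put $z=x_3-x_2$. Since $g_{13}-g_{12}=z\,g_{123}$,
\[
\Big(Nz+\log\frac{x_3-x_1}{x_2-x_1}\Big)'=z\,\big(N'+g_{23}N+g_{123}\big)\,.
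\]
If $k=3$, put $z=(x_3-x_2)(x_4-x_1)$. Since
\[
g_{13}+g_{24}-g_{12}-g_{34}=(x_3-x_2)(g_{123}-g_{234})=-z\,g_{1234}\,,
\]
we have
\[
\Big(Sz-\log\frac{(x_3-x_1)(x_4-x_2)}{(x_2-x_1)(x_4-x_3)}\Big)'=z\,\big(S'+(g_{23}+g_{14})S+g_{1234}\big)\,.
\]
In both cases, for small $\delta$, the derivative of a bounded function has constant sign and is bounded away from $0$. This is a contradiction.
\end{proof}

\section{Approximation by degenerate equations}\label{sec:approx}
Let
\[
\mathcal D_0=\big\{(W',\,e^{-W}A',\,e^{-2W}B')\colon\ W,A,B\in C^1(\Omega)\big\}\,.
\]
For such a triple, the change $x=e^Wy$ takes \eqref{eq:main} to
\begin{equation}\label{eq:degenerate}
y'=A'y^2+B'y^3+\tilde r(\w{\cdot}t,y)\,,
\end{equation}
where $\tilde r$ satisfies \eqref{eq:rem} with another constant. The expressions in (A2) and (A3) become $e^{-W}(e^WN+A)'$ and $e^{-2W}(e^{2W}S+B)'$, which have zeros. Therefore $\mathcal D_0\subset\mathcal D$. The goal of this section is to prove that $\mathcal D_0$ is dense in $\mathcal D$.

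There are two difficulties. The failure of (A2) or (A3) gives information only along one orbit, whereas we need it for all the invariant measures at once. In addition, the same $W$ must serve for $a_2$ and for $a_3$.

Assume that $a_1\in C_0(\Omega)$. For $\ep>0$, $j\in\{1,2\}$ and $b\in C(\Omega)$, define
\[
\kappa(t,\w)=\exp\Big(\int_0^ta_1(\w{\cdot}s)\,ds-\ep|t|\Big)\,,\qquad
(I_jb)(\w)=\int_\R b(\w{\cdot}t)\,\kappa(t,\w)^j\,dt\,.
\]
By Subsection~\ref{subsec:av}, $\kappa(t,\w)\le C_\ep e^{-\ep|t|/2}$. So $I_jb$ is continuous, and $I_j1$ is positive.

\begin{lemma}\label{lem:test}
Let $a_1\in C_0(\Omega)$ and $j\in\{1,2\}$. If $I_ja_{j+1}$ has no zeros for some $\ep>0$, then {\rm(A$(j+1)$)} holds. Conversely, if {\rm(A$(j+1)$)} holds, then $I_ja_{j+1}$ has no zeros for all small $\ep$.
\end{lemma}
\begin{proof}
Write $b=a_{j+1}$ and $I_jb=Q_++Q_-$, where $Q_+$ and $Q_-$ are the integrals over $t>0$ and $t<0$. These functions belong to $C^1(\Omega)$, and
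\[
Q_+'=-b-j(a_1-\ep)Q_+\,,\qquad Q_-'=b-j(a_1+\ep)Q_-\,.
\]
Thus $Q=(Q_+-Q_-)/2$ satisfies $Q'+ja_1Q+b=(j\ep/2)\,I_jb$, which proves the first assertion.

For any $Q\in C^1(\Omega)$, integration by parts gives $|I_j(Q'+ja_1Q)|\le j\ep\|Q\|\,I_j1$. So, if $\pm(Q'+ja_1Q+b)\ge c>0$, then $\pm I_jb\ge(c-j\ep\|Q\|)\,I_j1$. This proves the second one.
\end{proof}

\begin{lemma}\label{lem:weighted}
Let $b,v\in C(\Omega)$ with $v>0$, and assume that $|\int bv\,dm|\le2\ep\int v\,dm$ for all $m\in\Minv$. Then there is $H\in C^1(\Omega)$ with $\|b-H'/v\|\le4\ep$.
\end{lemma}
\begin{proof}
The functions $3\ep v\pm bv$ have positive integrals for all $m\in\Minv$. Hence $q=\langle bv\rangle_T/\langle v\rangle_T$ satisfies $\|q\|\le3\ep$ for large $T$. Let $\tilde q(\w)=(1/T)\int_0^Tq(\w{\cdot}(-t))\,dt$. For all $m\in\Minv$,
\[
\int\tilde q\,v\,dm=\int q\,\langle v\rangle_T\,dm=\int bv\,dm\,.
\]
So $(b-\tilde q)v\in C_0(\Omega)$, and there is $H\in C^1(\Omega)$ with $\|(b-\tilde q)v-H'\|\le\ep\min v$.
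\end{proof}

\begin{proposition}\label{prop:approx}
Assume that {\rm(A1)} and {\rm(A2)} fail, and let $\ep>0$. Then there are $W,A\in C^1(\Omega)$ with
\[
\|a_1-W'\|\le\ep\,,\qquad\|a_2-e^{-W}A'\|\le4\ep\,.
\]
If {\rm(A3)} also fails, then they can be chosen so that, in addition, $\|a_3-e^{-2W}B'\|\le4\ep$ for some $B\in C^1(\Omega)$. In particular, $\mathcal D$ is the closure of $\mathcal D_0$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:weighted}, it is enough to find a positive $w=e^W\in C^1(\Omega)$ such that $|w'-a_1w|\le\ep w$ and
\begin{equation}\label{eq:goal}
\Big|\int a_{j+1}w^j\,dm\Big|\le2\ep\int w^j\,dm\qquad\text{for all } m\in\Minv\,.
\end{equation}
This is needed for $j=1$ in the first assertion, and for $j=1,2$ in the second one.

\emph{Step 1: a weight for each coefficient.} Assume that (A$(j+1)$) fails. By Lemma~\ref{lem:test}, $I_ja_{j+1}$ vanishes at a point $\w_j$. Let $U_j$ be a neighborhood of $\w_j$ on which $|I_ja_{j+1}|\le\ep\,I_j1$. Take any nonnegative and nonzero $\varphi_j\in C(\Omega)$ with support in $U_j$, and define $w_j\ge0$ by
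\[
w_j(\w)^j=\int_\R\varphi_j(\w{\cdot}(-t))\,\kappa(t,\w{\cdot}(-t))^j\,dt\,.
\]
By minimality, $w_j>0$. Along an orbit,
\[
w_j(\w{\cdot}t)^j=\int_\R\varphi_j(\w{\cdot}s)\exp\Big(j\int_s^ta_1(\w{\cdot}l)\,dl-j\ep|t-s|\Big)\,ds\,.
\]
Differentiating, we see that $w_j\in C^1(\Omega)$ and $|w_j'-a_1w_j|\le\ep w_j$. The invariance of $m$ gives $\int b\,w_j^j\,dm=\int\varphi_j\,I_jb\,dm$ for all $b\in C(\Omega)$. Using this with $b=a_{j+1}$ and with $b=1$, we obtain
\begin{equation}\label{eq:single}
\Big|\int a_{j+1}w_j^j\,dm\Big|\le\ep\int w_j^j\,dm\qquad\text{for all } m\in\Minv\,.
\end{equation}
The choice $w=w_1$ proves the first assertion. We fix $w_1$, and assume from now on that (A3) also fails.

\emph{Step 2: concentration of $w_2$.} Let $c=\min I_21>0$. We claim that, for every $\delta>0$, the function $\varphi_2$ can be chosen so that
\begin{equation}\label{eq:conc}
\int w_2^2\,dm\ge c\,,\qquad\int w_2\,dm\le\delta\qquad\text{for all } m\in\Minv\,.
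\end{equation}
Given $\ell$ and $L$, take $V$ and $E$ from Lemma~\ref{lem:returns}(ii) for the point $\w_2$. Let $\varphi_2=\varphi H_\varphi$, where $\varphi$ is nonnegative, nonzero and supported in $V\cap U_2$. Then $\int\varphi_2\,dm=1$ for all $m\in\Minv$, and so
\[
c\le\int w_2^2\,dm\le\|I_21\|\,.
\]
If $\w\notin E$, then $\varphi_2(\w{\cdot}(-t))=0$ for $|t|\le\ell$. Hence
\[
\int_{\Omega\setminus E}w_2^2\,dm\le C_\ep^2\int_{|t|>\ell}e^{-\ep|t|}\,dt=\frac{2C_\ep^2}{\ep}\,e^{-\ep\ell}\,.
\]
The Cauchy--Schwarz inequality, applied on $E$ and on its complement, yields
\[
\int w_2\,dm\le\Big(\frac{3\ell}{L}\,\|I_21\|\Big)^{1/2}+\Big(\frac{2C_\ep^2}{\ep}\,e^{-\ep\ell}\Big)^{1/2}.
\]
The claim follows by taking first $\ell$ and then $L$ large.

\emph{Step 3: a common weight.} Put $w=w_1+\delta^{-1/2}w_2$. Then $|w'-a_1w|\le\ep w$. By \eqref{eq:single} and \eqref{eq:conc},
\[
\begin{split}
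\Big|\int a_2w\,dm\Big|&\le\ep\int w\,dm+\|a_2\|\,\delta^{1/2},\\
\Big|\int a_3w^2\,dm\Big|&\le\ep\int w^2\,dm+\|a_3\|\big(\|w_1\|^2+2\|w_1\|\,\delta^{1/2}\big)\,.
\end{split}
\]
Since $\int w\,dm\ge\min w_1$ and $\int w^2\,dm\ge c/\delta$, both inequalities \eqref{eq:goal} hold for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{th:main}(i)}]
Let $k$ be the least index for which (A$k$) holds. Proposition~\ref{prop:upper} gives $\Cyc(f)\le k$. There is equality if $k=1$, because $\mathcal M_0$ is minimal.

Let $k\in\{2,3\}$. After an arbitrarily small change of $a_1$ and $a_2$, which preserves (A$k$), we can assume that $a_1=W'$ and, if $k=3$, that $a_2=e^{-W}A'$. This follows from Subsection~\ref{subsec:av} for $k=2$, and from Proposition~\ref{prop:approx} for $k=3$. Put $y=e^{-W}x$ and
\[
Y=y+e^WNy^2\quad\text{if } k=2\,,\qquad Y=\frac{y}{1+Ay}+e^{2W}Sy^3\quad\text{if } k=3\,.
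\]
Then $Y$ is a fiber coordinate near $\mathcal M_0$, and $Y'=\gamma Y^k+O(|Y|^{k+1})$. Here $\gamma$ equals $e^W(N'+a_1N+a_2)$ or $e^{2W}(S'+2a_1S+a_3)$, so it has no zeros.

Now add $-\lambda x$ to $f$, with $\lambda$ small and of the same sign as $\gamma$. We get
\[
Y'=-\lambda Y\,(1+O(|Y|))+\gamma Y^k+O(|Y|^{k+1})\,.
\]
The right-hand side has opposite strict signs at the two positive levels given by
\[
Y^{k-1}=\frac{|\lambda|}{2\max|\gamma|}\qquad\text{and}\qquad Y^{k-1}=\frac{2|\lambda|}{\min|\gamma|}\,.
\]
The band between them is positively or negatively invariant, so it contains a minimal set. If $k=3$, the same holds for the two negative levels. Together with $\mathcal M_0$, we have $k$ minimal sets, and they approach $\mathcal M_0$ as $\lambda\to0$.
\end{proof}

\section{Creation of hyperbolic attractors}\label{sec:creation}
We will add to the primitives $A$ and $B$ in \eqref{eq:degenerate} two oscillations which are large but very slow. The equation changes very little and stays degenerate, but a new attractor appears close to $0$.

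For small $\eta>0$, we set
\[
\nu=\eta^{3/2},\qquad\mu=\eta^{5/2}.
\]
The attractor will have size $\eta$, the oscillations will have frequency $\nu$, and the rate of attraction will be of order $\mu$. A minimal flow need not have eigenfunctions, so we use the following substitute. An \emph{$\eta$-phase} consists of a function $\chi\in C^1(\Omega)$, a continuous map $\vartheta\colon\Omega\to\R/2\pi\mathbb Z$ with continuous derivative along the flow, and a closed set $E\subset\Omega$, such that:
\begin{enumerate}[label=\rm(P\arabic*)]
\item $0\le\chi\le1$, $|\chi'|\le\nu$ and $\chi\vartheta'=\nu\chi$;
\item $\chi=1$ and $\chi'=0$ outside $E$;
\item for all $\w$, the set $\{t\in[0,1/\mu]\colon\w{\cdot}t\in E\}$ has measure at most $3/\nu$.
\end{enumerate}

\begin{lemma}\label{lem:phase}
For every $\eta>0$ there is an $\eta$-phase.
\end{lemma}
\begin{proof}
Fix $\w_0$, and take $V$ and $E$ from Lemma~\ref{lem:returns}(ii) with $\ell=1/\nu$ and $L=1/\mu$. This gives (P3). The set $V{\cdot}[0,\ell]$ is a neighborhood of $\w_0{\cdot}[0,\ell]$. Let $\psi\colon\Omega\to[0,1]$ be continuous, supported in the first set, and equal to $1$ near the second one.

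Define $\chi=1-\langle\psi\rangle_\ell$. Then $\chi'(\w)=\nu\,(\psi(\w)-\psi(\w{\cdot}\ell))$, property (P2) holds, and $\chi$ vanishes on a neighborhood of $\w_0$. Take a nonnegative and nonzero $\varphi\in C(\Omega)$ supported in that neighborhood, and put $\vartheta=\nu H_\varphi$ modulo $2\pi$. Then $\chi\vartheta'=\nu\chi(1-\varphi H_\varphi)=\nu\chi$.
\end{proof}

Let $P(\theta)=\sin\theta-\frac32\sin2\theta$, with derivative $p(\theta)=\cos\theta-3\cos2\theta$. Given $A,B\in C^1(\Omega)$ and an $\eta$-phase, we define
\begin{equation}\label{eq:pert}
A_\eta=A+\eta^{-1}\chi\cos\vartheta\,,\qquad B_\eta=B+\eta^{-1}\chi\,P(\vartheta)\,.
\end{equation}
By (P1), $\|A_\eta'-A'\|$ and $\|B_\eta'-B'\|$ are at most a constant multiple of $\nu/\eta=\eta^{1/2}$.

\begin{proposition}\label{prop:create}
Let $A,B\in C^1(\Omega)$, and let $r\in C^{0,1}$ satisfy \eqref{eq:rem}. There is $\eta_0>0$ such that, for all $\eta\in(0,\eta_0)$ and every $\eta$-phase, the equation
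\begin{equation}\label{eq:perteq}
x'=A_\eta'(\w{\cdot}t)\,x^2+B_\eta'(\w{\cdot}t)\,x^3+r(\w{\cdot}t,x)
\end{equation}
has a hyperbolic attractor contained in $\Omega\times(0,3\eta)$.
\end{proposition}
\begin{proof}
We work with a variable $z\in[1/2,2/3]$. In this proof, $O(\eta^b)$ denotes a function which is bounded by $C\eta^b$ together with its first derivative in the fiber variable. The constant $C$ does not depend on $\w$, on $\eta$ or on the phase.

\emph{Step 1: removal of the quadratic term.} Put $\alpha=\chi\cos\vartheta$, and define $z$ by
\[
\frac1x=\frac1{\eta z}-A_\eta\,,\qquad\text{that is,}\qquad x=\frac{\eta z}{1-(\alpha+\eta A)z}\,.
\]
For small $\eta$ the denominator is at least $1/4$, and so $0<x<3\eta$. Equation \eqref{eq:perteq} becomes
\[
z'=Z(\w{\cdot}t,z)\,,\qquad Z=\eta z^2\Big(B_\eta'\,x+\frac{r}{x^2}\Big)\,.
\]
Let $G(\alpha,z)=z^3/(1-\alpha z)$. We have $\eta^2B_\eta'=\eta^2B'+\eta\chi'P(\vartheta)+\mu\chi\,p(\vartheta)=O(\eta^2)$, and \eqref{eq:rem} gives $\eta z^2r/x^2=O(\eta^3)$. Therefore
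\begin{equation}\label{eq:Z}
Z=\big(\eta^2B'+\eta\chi'P(\vartheta)+\mu\chi\,p(\vartheta)\big)\,G(\alpha,z)+O(\eta^3)\,.
\end{equation}
In particular, $Z=O(\eta^2)$.

\emph{Step 2: the averaged equation.} Let $q=q(z)=z/(1+\sqrt{1-z^2})$, which is an increasing function of $z$. The expansion of the Poisson kernel reads
\[
\frac1{1-z\cos\theta}=\frac1{\sqrt{1-z^2}}\Big(1+2\sum_{n\ge1}q^n\cos n\theta\Big)\,.
\]
Hence
\[
F(z):=\frac1{2\pi}\int_0^{2\pi}p(\theta)\,G(\cos\theta,z)\,d\theta=\frac{z^3\,q\,(1-3q)}{\sqrt{1-z^2}}\,.
\]
Since $q(3/5)=1/3$, we have $F(3/5)=0$ and $F'(3/5)<0$. Fix a compact interval $J\subset(1/2,2/3)$, with $3/5$ in its interior, on which $F'<0$. The time-one map of $\zeta'=F(\zeta)$ sends $J$ into its interior, and its derivative on $J$ is less than $1$.

\emph{Step 3: averaging.} The function
\[
\Gamma(\theta,z)=\int_0^\theta\big(p(l)\,G(\cos l,z)-F(z)\big)\,dl
\]
is $2\pi$-periodic in $\theta$. Define
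\[
K(\w,z)=\eta^2B\,G(\alpha,z)+\eta\,\chi\,\Gamma(\vartheta,z)\,.
\]
Both $K$ and $K_z$ are $O(\eta)$. Let $K'$ be the derivative of $K$ along the base flow, with $z$ fixed. Since $|\alpha'|\le2\nu$ and $\eta^2\nu\le\eta^3$, property (P1) gives
\[
K'=\eta^2B'\,G(\alpha,z)+\eta\chi'\,\Gamma(\vartheta,z)+\mu\chi\big(p(\vartheta)\,G(\cos\vartheta,z)-F(z)\big)+O(\eta^3)\,.
\]
Compare this with \eqref{eq:Z}. The terms containing $B'$ cancel, so $Z-K'=O(\mu)$ everywhere. Outside $E$ we have $\chi=1$, $\chi'=0$ and $\alpha=\cos\vartheta$, so there $Z-K'=\mu F(z)+O(\eta^3)$.

For small $\eta$, $\zeta=z-K(\w,z)$ is a fiber coordinate whose range contains a fixed neighborhood of $J$. It satisfies $\zeta'=Z-K'-K_zZ$. Since $K_zZ=O(\eta^3)$, $F(z)=F(\zeta)+O(\eta)$ and $\eta^3/\mu=\eta^{1/2}$, we arrive at
\[
\zeta'=\mu\,\big(F(\zeta)+R(\w{\cdot}t,\zeta)\big)\,,\qquad|R|+|R_\zeta|\le C\big(\eta^{1/2}+\mathbf 1_E(\w)\big)\,.
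\]

\emph{Step 4: conclusion.} Use the slow time $\mu t\in[0,1]$. By (P3), the integral of $\sup_\zeta(|R|+|R_\zeta|)$ over this interval is at most $C(\eta^{1/2}+3\mu/\nu)=C(\eta^{1/2}+3\eta)$, for every $\w$. By Gronwall's lemma, the time-$1/\mu$ map in the coordinate $\zeta$ converges in $C^1(J)$, as $\eta\to0$, to the time-one map of $\zeta'=F(\zeta)$. The convergence is uniform in $\w$ and in the phase.

Hence $\Omega\times J$ is a contracting band for small $\eta$, and Lemma~\ref{lem:band} provides a hyperbolic attractor in it. For fixed $\eta$, the change from $\zeta$ to $x$ is continuous, and its fiber derivative is continuous and positive. So it preserves hyperbolic attractors.
\end{proof}

\begin{proof}[Proof of Theorem~{\rm\ref{th:main}(ii)}]
Fix $r$. For $n\ge1$, let $\mathcal O_n$ be the set of the $\ba\in\mathcal D$ for which \eqref{eq:main} has a hyperbolic attractor contained in $\Omega\times(0,1/n)$. By Lemma~\ref{lem:band}, $\mathcal O_n$ is open in $\mathcal D$.

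Take $(W',e^{-W}A',e^{-2W}B')\in\mathcal D_0$, and apply Lemma~\ref{lem:phase} and Proposition~\ref{prop:create} to the corresponding equation \eqref{eq:degenerate}. The triples $(W',e^{-W}A_\eta',e^{-2W}B_\eta')$ belong to $\mathcal D_0$ and converge to the given one as $\eta\to0$. They belong to $\mathcal O_n$ for small $\eta$. Together with Proposition~\ref{prop:approx}, this shows that
\begin{equation}\label{eq:dense}
\mathcal O_n\cap\mathcal D_0\ \text{ is dense in }\mathcal D\,.
\end{equation}
So $\bigcap_n\mathcal O_n$ is residual in $\mathcal D$. Each of its elements has the required sequence of attractors. Since this set is dense in $\mathcal D$, we get $\Cyc(f)=\infty$ for all $\ba\in\mathcal D$.
\end{proof}

\section{Polynomial equations, generic families and smooth coefficients}\label{sec:cons}

\subsection{Polynomial equations}
The perturbation \eqref{eq:pert} does not change $a_1$. Also, the pairs $(A',B')$ are dense in $C_0(\Omega)^2$. Hence the last proof works with $\{0\}\times C_0(\Omega)^2$ in place of $\mathcal D$. This gives the first assertion below.

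\begin{corollary}\label{cor:poly}
Let $(\Omega,\sigma)$ be minimal and aperiodic, and let $n\ge4$.
\begin{enumerate}[label=\rm(\roman*),leftmargin=*]
\item For either sign, and for $(a_2,a_3)$ in a residual subset of $C_0(\Omega)^2$, the equation
\[
x'=\pm x^n+a_3(\w{\cdot}t)\,x^3+a_2(\w{\cdot}t)\,x^2
\]
has infinitely many hyperbolic attractors.
\item If $n$ is odd, then for $(a_2,a_3)$ in a residual subset of $C_0(\Omega)^2$, the number of minimal sets of the coercive family
\[
x'=-x^n+a_3(\w{\cdot}t)\,x^3+a_2(\w{\cdot}t)\,x^2+\lambda x
\]
tends to infinity as $\lambda\to0$. The values of $\lambda$ for which there is a nonhyperbolic minimal set accumulate at $0$ from both sides.
\end{enumerate}
\end{corollary}
\begin{proof}
It remains to prove (ii). Take $(a_2,a_3)$ as in (i), and let $n(\lambda)$ be the number of minimal sets. By Lemma~\ref{lem:band}, $n(\lambda)\to\infty$ as $\lambda\to0$.

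Suppose that all the minimal sets are hyperbolic for some $\lambda_0$. Let $\lambda_i\to\lambda_0$, and let $\mathcal M_i$ be minimal for $\lambda_i$. By coercivity, these sets are uniformly bounded. Their accumulation points form a compact invariant set for $\lambda_0$, which contains a minimal set $\mathcal M$. So infinitely many $\mathcal M_i$ meet a band around $\mathcal M$ which is contracting in forward or backward time. By Lemma~\ref{lem:band}, for large $i$ these sets coincide with the continuation of $\mathcal M$.

It follows that $n(\lambda)$ is finite and constant near $\lambda_0$. If this happened at all the points of an interval $(0,\delta)$ or $(-\delta,0)$, then $n(\lambda)$ would be finite and constant on it, which is false.
\end{proof}

Over a periodic flow, a monic polynomial equation has finitely many minimal sets \cite{Ily}. Over any minimal flow, a monic equation of degree $n\le3$ has at most $n$ of them: the identities in the proof of Proposition~\ref{prop:upper}, with $N=S=0$, show this. Corollary~\ref{cor:poly} settles the finiteness question in all the remaining cases.

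\subsection{Generic families with three parameters}
The next result applies, in particular, to every almost periodic flow which is not periodic. We identify $\bl\in\R^3$ with a triple of constant functions.

\begin{theorem}\label{th:generic}
Let $(\Omega,\sigma)$ be minimal, aperiodic and uniquely ergodic, and let $r\in C^{0,4}$ satisfy \eqref{eq:rem}. For every $\ba\in C(\Omega)^3$, the family
\[
x'=\sum_{j=1}^3\big(a_j(\w{\cdot}t)+\lambda_j\big)\,x^j+r(\w{\cdot}t,x)\,,\qquad\bl\in\R^3,
\]
contains an equation of infinite cyclicity. For $\ba$ in a residual subset of $C(\Omega)^3$, it contains an equation with infinitely many hyperbolic attractors.
\end{theorem}
\begin{proof}
Let $m$ be the invariant measure, and put $\Lambda(\ba)=\{\bl\colon\ba+\bl\in\mathcal D\}$. If $\bl\in\Lambda(\ba)$, then $|\lambda_j|\le\|a_j\|$. Otherwise $a_j+\lambda_j$ would have no zeros, and (A$j$) would hold.

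Let us check that $\Lambda(\ba)$ is not empty. If $a_1-\int a_1\,dm=W'$ with $W\in C^1(\Omega)$, take
\[
\lambda_1=-\int a_1\,dm\,,\qquad\lambda_{j+1}=-\frac{\int a_{j+1}e^{jW}dm}{\int e^{jW}dm}\quad\text{for } j=1,2\,.
\]
Then $(a_{j+1}+\lambda_{j+1})\,e^{jW}\in C_0(\Omega)$, so $\ba+\bl$ lies in the closure of $\mathcal D_0$. A general $\ba$ is a limit of triples of this kind. Since the corresponding $\bl$ are bounded and $\mathcal D$ is closed, $\Lambda(\ba)\ne\emptyset$. The first assertion now follows from Theorem~\ref{th:main}(ii).

Let $\mathcal U_n$ be the set of the $\ba$ such that $\ba+\bl\in\mathcal O_n$ for all $\bl\in\Lambda(\ba)$. Its complement is closed, because $\mathcal D\setminus\mathcal O_n$ is closed and $\Lambda$ is locally bounded.

To see that $\mathcal U_n$ is dense, we first observe that $\Lambda(\tilde\ba)=\{0\}$ for every triple $\tilde\ba=(W',e^{-W}A',e^{-2W}B')$ in $\mathcal D_0$. Indeed, let $\bl\in\Lambda(\tilde\ba)$. The failure of (A1) gives $\lambda_1=0$. For $N=-e^{-W}A$ and $S=-e^{-2W}B$, the expressions in (A2) and (A3) are then the constants $\lambda_2$ and $\lambda_3$, which must vanish.

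Now, given $\ba$, take $\bl\in\Lambda(\ba)$. By \eqref{eq:dense}, there is $\tilde\ba\in\mathcal O_n\cap\mathcal D_0$ as close as we wish to $\ba+\bl$. Then $\tilde\ba-\bl$ is close to $\ba$, and it belongs to $\mathcal U_n$. So $\bigcap_n\mathcal U_n$ is residual, and its elements have the stated property.
\end{proof}

\subsection{Smooth quasiperiodic coefficients}
Finally, let $\Omega=\mathbb T^d=(\R/2\pi\mathbb Z)^d$ with $d\ge2$, and let $\w{\cdot}t=\w+t\rho$, where $\rho$ has rationally independent components. For $k\in\mathbb Z^d$, write $|k|=\sum|k_i|$.

\begin{theorem}\label{th:smooth}
Let $X$ be one of the following Banach spaces of real functions with mean value zero on $\mathbb T^d$:
\begin{enumerate}[label=\rm(\roman*),leftmargin=*]
\item the functions of class $C^s$, where $s$ is an integer with $0\le3s<d-1$;
\item the functions which extend holomorphically to the strip $|\mathrm{Im}\,\w_i|<h$ and continuously to its closure. In this case, assume that $|k\cdot\rho|\le e^{-7h|k|}$ for infinitely many $k\in\mathbb Z^d$.
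\end{enumerate}
Let $r\in C^{0,1}$ satisfy \eqref{eq:rem}. Then, for $(a_2,a_3)$ in a residual subset of $X^2$, the equation
\[
x'=a_2(\w+t\rho)\,x^2+a_3(\w+t\rho)\,x^3+r(\w+t\rho,x)
\]
has infinitely many hyperbolic attractors.
\end{theorem}
\begin{proof}
As before, it is enough to show that the pairs with a hyperbolic attractor in $\Omega\times(0,1/n)$, which form an open set, are dense. Trigonometric polynomials with mean value zero are dense in $X$, and they have primitives in $C^1(\Omega)$. So we start from a pair $(A',B')$ of such polynomials.

Take $k$ with $\nu=k\cdot\rho>0$, and put $\eta=\nu^{2/3}$. Then $\chi=1$, $\vartheta=k\cdot\w$ and $E=\emptyset$ form an $\eta$-phase, and
\[
A_\eta'-A'=-\nu^{1/3}\sin(k\cdot\w)\,,\qquad B_\eta'-B'=\nu^{1/3}\,p(k\cdot\w)\,.
\]
The norms of these differences in $X$ are at most $C\nu^{1/3}|k|^s$ in case (i), and at most $C\nu^{1/3}e^{2h|k|}$ in case (ii). In case (i), Dirichlet's theorem provides infinitely many $k$ with $0<k\cdot\rho\le C|k|^{1-d}$. In case (ii), we use the vectors of the hypothesis, changing their sign if needed. In both cases, $\eta$ and these norms tend to $0$ along the sequence. Proposition~\ref{prop:create} completes the proof.
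\end{proof}

Case (i) includes Diophantine frequencies, and the hypothesis of case (ii) holds for a residual set of vectors $\rho$. Some relation between regularity and frequencies is necessary. To see this, let $r=x^4$, $a_2=A'$ and $a_3=B'$. The changes $y=x/(1+Ax)$ and $Y=y-By^3$ lead to \eqref{eq:c4}. If $\|A\|\,\|a_3\|<1$, then $Y$ is strictly increasing along the small nonzero solutions, and $\mathcal M_0$ is the only minimal set in a thin band. If $\rho$ is Diophantine and $s$ is large, then the primitives exist and this inequality holds for all pairs with mean value zero which are small in $C^s$. We have not tried to find the optimal exponents in Theorem~\ref{th:smooth}.

\begin{thebibliography}{99}
\bibitem{AO} A.I. Alonso, R. Obaya, The structure of the bounded trajectories set of a scalar convex differential equation, \emph{Proc. Roy. Soc. Edinburgh Sect. A} \textbf{133} (2003), 237--263.

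\bibitem{AST} M. Asaoka, K. Shinohara, D. Turaev, Degenerate behavior in non-hyperbolic semigroup actions on the interval: fast growth of periodic points and universal dynamics, \emph{Math. Ann.} \textbf{368} (2017), 1277--1309.

\bibitem{DNO1} J. Due\~nas, C. N\'u\~nez, R. Obaya, Bifurcation theory of attractors and minimal sets in d-concave nonautonomous scalar ordinary differential equations, \emph{J. Differential Equations} \textbf{361} (2023), 138--182.

\bibitem{DNO2} J. Due\~nas, C. N\'u\~nez, R. Obaya, Generalized pitchfork bifurcations in d-concave nonautonomous scalar ordinary differential equations, arXiv preprint (2022).

\bibitem{GG} A. Gasull, A. Guillamon, Limit cycles for generalized Abel equations, \emph{Internat. J. Bifur. Chaos} \textbf{16} (2006), 3737--3745.

\bibitem{Ily} Yu. Ilyashenko, Hilbert-type numbers for Abel equations, growth and zeros of holomorphic functions, \emph{Nonlinearity} \textbf{13} (2000), 1337--1342.

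\bibitem{Jager} T. J\"ager, Quasiperiodically forced interval maps with negative Schwarzian derivative, \emph{Nonlinearity} \textbf{16} (2003), 1239--1255.

\bibitem{LRS} J.A. Langa, J.C. Robinson, A. Su\'arez, Bifurcations in non-autonomous scalar equations, \emph{J. Differential Equations} \textbf{221} (2006), 1--35.

\bibitem{Lin} E. Lindenstrauss, Mean dimension, small entropy factors and an embedding theorem, \emph{Publ. Math. IH\'ES} \textbf{89} (1999), 227--262.

\bibitem{LN} A. Lins Neto, On the number of solutions of the equation $dx/dt=\sum_{j=0}^na_j(t)x^j$, $0\le t\le1$, for which $x(0)=x(1)$, \emph{Invent. Math.} \textbf{59} (1980), 67--76.

\bibitem{New} S. Newhouse, Diffeomorphisms with infinitely many sinks, \emph{Topology} \textbf{13} (1974), 9--18.

\bibitem{NO} C. N\'u\~nez, R. Obaya, A non-autonomous bifurcation theory for deterministic scalar differential equations, \emph{Discrete Contin. Dyn. Syst. Ser. B} \textbf{9} (2008), 701--730.

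\bibitem{Pliss} V.A. Pliss, \emph{Nonlocal Problems of the Theory of Oscillations}, Academic Press, New York, 1966.

\bibitem{Pot} C. P\"otzsche, Nonautonomous bifurcation of bounded solutions I: a Lyapunov--Schmidt approach, \emph{Discrete Contin. Dyn. Syst. Ser. B} \textbf{14} (2010), 739--776.

\bibitem{Ras} M. Rasmussen, Nonautonomous bifurcation patterns for one-dimensional differential equations, \emph{J. Differential Equations} \textbf{234} (2007), 267--288.

\bibitem{Tineo} A. Tineo, A result of Ambrosetti--Prodi type for first-order ODEs with cubic non-linearities. Part I, \emph{Ann. Mat. Pura Appl.} \textbf{182} (2003), 113--128.
\end{thebibliography}
\end{document}
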